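# A Constant-Factor Approximation for Min-Max Weighted Latency Walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A robot repeatedly visits weighted sites in a metric space and must minimize the largest weighted time between visits to a site. Alamdari, Fata and Smith gave an $O(\log n)$-approximation in 2012 and asked for a constant factor. We give a deterministic polynomial-time constant-factor approximation for arbitrary metrics and weights. The proof shows that any visit frequencies achievable on average can be achieved on a regular timetable, at a constant-factor increase in travel. As consequences, we obtain a constant factor for every fixed number of robots, and constant factors for both objectives of the replenishment problem with fixed turnover times. The latter answers a question of Bosman et al.

## 1. Introduction

Let $(V,d)$ be a metric space of $n\ge2$ *sites* with weights $\phi(v)>0$. All input numbers are rational and given in binary. A robot follows, at unit speed, an infinite walk that visits every site infinitely often. The *latency* $L(v)$ is the supremum of the times between consecutive visits to $v$. The *cost* of the walk is $\max_v\phi(v)L(v)$. The **min-max weighted latency walk problem** asks for a walk of minimum cost, denoted $\mathrm{OPT}$. The problem is also known as weighted patrol scheduling and as continuous bamboo garden trimming. Write $\Delta=\phi_{\max}/\phi_{\min}$.

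### Previous results

Alamdari, Fata and Smith [2] proved that the problem is APX-hard and gave approximation ratios $O(\log n)$ and $O(\log 2\Delta)$. They left open a constant ratio and the extension to several robots. Logarithmic ratios were also obtained by Gąsieniec et al. [8], Kempe and Klein [9], and Chen, Hung and Klasing [6].

For $k$ robots, Afshani et al. [1] obtained $O(k^2\log2\Delta)$, which was improved to $O(k\log 2\Delta)$ in [6]. To our knowledge these are the best previous bounds for general metrics; see the 2026 overview in [11].

Bosman et al. [4] studied the related problem of **replenishment with fixed turnover times**. A vehicle makes one tour from a depot each day, and site $v$ must be visited in every $\tau_v$ consecutive days. The goal is a periodic schedule minimizing either the average tour length (MIN-AVG) or the maximum tour length (MIN-MAX). They gave constant ratios on trees and $O(\log n)$ ratios in general, and asked whether constant ratios are possible in general. They also showed that restricting the tours to a spanning tree can lose a factor $\Omega(\log n)$.

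Bosman and Olver [5] gave an $O(\log\log\min\{n,T\})$-approximation for inventory routing over an explicit horizon of $T$ days. That result concerns total cost and does not bound individual tours.

### New results

**Theorem 1.** The min-max weighted latency walk problem has a deterministic polynomial-time $2944$-approximation. The output repeats a closed walk with at most $2n^2$ steps.

We have not optimized the constant. By APX-hardness, a constant ratio is the best possible kind of guarantee unless P = NP. By [2], quadratic output size is necessary for any constant ratio.

**Theorem 2.** For $k$ robots there is a deterministic $O\big(k\log(2\min\{k,\Delta\})\big)$-approximation, running in time polynomial in $k$ and the input size. In particular, the ratio is constant for every fixed $k$.

**Theorem 3.** On general metrics, replenishment with fixed turnover times has a deterministic polynomial-time $584$-approximation for MIN-AVG and a $2926$-approximation for MIN-MAX. The MIN-MAX schedule is output explicitly. The MIN-AVG schedule may have an exponential period, and the tour of any given day is computed in polynomial time.

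### Idea of the proof

Serving each weight class separately loses a logarithmic factor. To avoid this loss, trips made for frequently visited sites must also serve rarely visited ones. A linear program can decide where the trips go, but not when. A site that draws its visits from many unrelated streams of trips receives the right number of visits, but they may be badly spaced.

We show that each site can draw all its visits from the flow leaving *one* other site, and at *one* distance from that site. The detours this requires cost a constant times the value of the linear program (Lemma 7). Sorting by distance then makes each flow acyclic, and flow integrality supplies the timing.

Several auxiliary ideas are borrowed. Rounding weights to powers of two and treating very light sites separately come from [2]. Lemma 5 is in the spirit of shallow-light trees [10] and light spanners [3]. Section 6 uses tour splitting [7] and a Calderón–Zygmund stopping-time argument. Section 7 uses a form of region growing. The only external results needed in the proofs are polynomial-time linear programming, flow decomposition, and the integrality of minimum-cost circulations with integer bounds.

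## 2. The regularity theorem

Fix a root $r\in V$ and *periods* $p_v\in\{1,2,4,\dots\}$ with $p_r=1$. Put
$$w_v=1/p_v,\qquad D=\max_v d(r,v).$$

A *tour* is a closed walk from $r$, possibly of length zero. A *block* is a set of days of the form $\{j2^i+1,\dots,(j+1)2^i\}$, for integers $i,j\geq 0$. Any two blocks are nested or disjoint. A *dyadic schedule* assigns a tour to each day, periodically, so that every site $v$ is visited in every block of size $p_v$.

A *route* is a sequence of distinct sites that contains $r$, not necessarily as an endpoint. Its length is the sum of the distances between consecutive sites. Define
$$F=\min\big\{\mathbb E[\operatorname{length}(X)] : X\text{ is a random route with }\Pr[v\in X]\ge w_v\text{ for all }v\big\}.$$
This benchmark prescribes frequencies and has no timing constraints.

**Theorem 4 (regularity).**

(a) There is a dyadic schedule of period $\max_v p_v$ whose average tour length is at most $146F$. The tour of any given day can be computed in polynomial time.

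(b) One can compute in polynomial time a dyadic schedule of period less than $2n$ in which every tour has length at most $730F+12D$.

Sections 3–5 prove (a), and Section 6 proves (b). We first derive Theorems 1 and 3.

**Proof of Theorem 1.** Scale the weights so that the largest is $1$, and let $r$ have weight $1$. Let $p_v$ be the power of two with $1/\phi(v)\le p_v<2/\phi(v)$.

Consider a walk of finite cost $\lambda$. It visits a site farthest from $r$ between two consecutive visits to $r$, so $2D\le\lambda$.

Start the clock after every site has been visited, and divide time into consecutive closed intervals of length $\lambda$. Each interval contains a visit to $r$, and any $p_v$ consecutive intervals contain a visit to $v$. The sites visited in one interval, listed in order of first visit, form a route of length at most $\lambda$. Choosing uniformly among the first $\max_vp_v$ intervals shows that $F\le\lambda$. Hence $\max\{F,2D\}\le\mathrm{OPT}$.

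Take the schedule of Theorem 4(b). Shortcut each tour to at most $n$ steps, and perform the tours one after another. Two consecutive visits to $v$ lie within two consecutive blocks of size $p_v$. Therefore
$$\phi(v)L(v)\le 2\phi(v)p_v(730F+12D)\le 2920F+48D\le2944\,\mathrm{OPT}.\qquad\square$$

The proof also characterizes the optimum: $\mathrm{OPT}=\Theta(F+D)$ when $\phi_{\max}=1$.

**Proof of Theorem 3.** Let $r$ be the depot. For $v\neq r$, let $p_v$ be the largest power of two with $2p_v-1\le\tau_v$. Any $\tau_v$ consecutive days contain a block of size $p_v$, so every dyadic schedule is feasible. Also $\tau_v<4p_v$.

Take a feasible periodic schedule with average tour length $A^*$. Group its days in fours, and shortcut each group to a route. Any $p_v$ consecutive routes include one containing $v$. A uniform choice over a common multiple of all the periods gives $F\le4A^*$. Theorem 4(a) now gives the ratio $584$.

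If the schedule has maximum tour length $M^*$, then $A^*\le M^*$ and $2D\le M^*$. Theorem 4(b) gives the ratio $4\cdot730+6=2926$. $\square$

## 3. A linear program with nearly straight flows

We need flows that move away from their sources efficiently at every scale. The next lemma shows that this costs only a factor of two.

**Lemma 5.** For every route of length $\ell$, there is a tree on its sites, rooted at $r$ and of total length at most $2\ell$, in which the path from any site $u$ to any ancestor $z$ has length at most $2d(u,z)$.

**Proof.** Split the route at $r$ and treat the two parts separately. We may thus assume that the route is $r=u_0,u_1,\dots,u_m$.

Insert the sites in this order, and let $h$ denote tree distance from $r$. Attach $u_i$ to a site $z_i$ that minimizes $h(z)+2d(z,u_i)$ among $u_{i-1}$ and its ancestors.

Every proper ancestor $z$ of $u_i$, and also $z=u_{i-1}$, was a candidate in this minimization. For each such $z$,
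$$h(u_i)+d(z_i,u_i)=h(z_i)+2d(z_i,u_i)\le h(z)+2d(z,u_i).$$
For an ancestor $z$, this gives $h(u_i)-h(z)\le2d(z,u_i)$. Taking $z=u_{i-1}$ and summing over $i$ gives $\sum_id(z_i,u_i)\le2\ell-h(u_m)$. $\square$

To speak of points in the interior of an edge, identify each site $v$ with the vector $(d(v,z))_{z\in V}\in\mathbb R^V$, equipped with the maximum norm. This is the standard Fréchet isometric embedding, and we also write $d$ for distance in $\mathbb R^V$. For sites $u,u',v$ and $0\le\theta\le1$,
$$d\big(v,(1-\theta)u+\theta u'\big)=(1-\theta)d(v,u)+\theta d(v,u').\tag{1}$$
Here "$\le$" follows from convexity and "$\ge$" from coordinate $v$.

Let $B(v,t)$ be the closed ball of radius $t$ about $v$ in $\mathbb R^V$. An *arc* $e=(u,u')$ is an ordered pair of distinct sites, drawn as a segment of length $d(e)=d(u,u')$. Let $\mu_e$ be length measure on this segment.

Our linear program minimizes $\sum_ed(e)x_e$ subject to the following constraints, for every $v\ne r$:
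$$f^v\text{ is a flow of value }w_v\text{ from }v\text{ to }r,\qquad 0\le f^v_e\le x_e\ \text{ for all arcs }e,\tag{2}$$
$$\sum_e f^v_e\,\mu_e(B(v,t))\le2w_vt\qquad\text{for all }t\ge0.\tag{3}$$

It suffices to impose (3) at the $n$ values $t=d(v,z)$, $z\in V$. Indeed, the left side is nondecreasing. By (1), it is affine on $[t_1,t_2)$ for consecutive such values $t_1<t_2$, and it is constant from the last value onward. So the program has polynomial size.

Let $\Lambda$ be its optimal value. Since $n\geq2$, we have $\Lambda>0$.

**Lemma 6.** $\Lambda\le2F$.

**Proof.** Apply Lemma 5 to an optimal random route $X$, and direct the tree toward $r$. Let $x_e$ be the probability that $e$ is in the tree. Then $\sum_e d(e)x_e\le2F$. Put
$$f^v_e=w_v\Pr[e\text{ is on the tree path from }v\text{ to }r\mid v\in X].$$
Constraint (2) holds because $\Pr[v\in X]\ge w_v$.

After travelling a length $s$ along the tree path from $v$, one is at distance at least $s/2$ from $v$. This holds at sites by Lemma 5, and between sites by (1). So at most $2t$ of the path's length lies in $B(v,t)$, which proves (3). $\square$

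Fix an optimal solution. Discarding cycles, decompose each $f^v$ into a family $\mathcal P_v$ of at most $n^2$ simple paths from $v$ to $r$. These paths have positive weights $\alpha_P$ summing to $w_v$. Let $\mathcal P_r$ consist of the trivial path at $r$, with weight $1$.

For $P\in\mathcal P_v$ and $0\le t\le d(v,r)$, let $P(t)$ be the **first point of $P$ at distance $t$ from $v$**. We use two properties of this parametrization.

* **(P1)** As $t$ increases, $P(t)$ moves forward along $P$, possibly with jumps. By (1), the map $t\mapsto P(t)$ is piecewise affine, with at most one piece per arc of $P$. On each piece its speed is at least $1$.

* **(P2)** The part of $P$ up to $P(t)$ lies in $B(v,t)$. By (3), the lengths of these initial parts, weighted by $\alpha_P$, sum to at most $2w_vt$.

## 4. Choosing one flow for each site

Order the sites by nondecreasing period, with $r$ first, and write $a\prec b$ if $a$ precedes $b$. Put $\eta=\Lambda/(12n)$. We assign a radius $\rho_b$ to each site in this order, starting with $\rho_r=0$.

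Suppose all sites before $b$ have radii. A pair $(a,t)$ is an **interception for $b$ at range $s$** if
$$a\prec b,\qquad0\le t\le\rho_a,\qquad\sum_{P\in\mathcal P_a:\ d(b,P(t))\le s}\alpha_P\ \ge\ \frac{w_b}{8}.$$
For every $a\prec b$, the pair $(a,0)$ is an interception at range $d(a,b)$, because $w_a\ge w_b$.

**Rule.** Let $\rho_b$ be the least number in $\{0,\eta,2\eta,\dots\}$ such that $b$ has an interception at range $6(\rho_b+\eta)$. Fix one such interception $(a,t_b)$. Call $a$ the *parent* of $b$, and $b$ a *child* of $a$.

Call $b$ *active* if $\rho_b>0$. An active site has no interception at range $6\rho_b$. In particular,
$$d(a,b)>6\rho_b\qquad\text{whenever }b\text{ is active and }a\prec b.\tag{4}$$
Taking $a=r$ shows that $P(t)$ is defined for all $P\in\mathcal P_b$ and $0\le t\le\rho_b$, as later steps require.

The rule takes polynomial time. By (1) and (P1), for fixed $s$ and $P$, the set $\{t:d(b,P(t))\le s\}$ is a union of $O(n)$ computable intervals. To find an interception at range $s$, consider each $a\prec b$ and test all these intervals' endpoints in $[0,\rho_a]$, the values $0$ and $\rho_a$, and the midpoints between consecutive such values. Binary search then finds $\rho_b$. All radii are multiples of $\eta$ bounded by $D$, so their bit lengths stay polynomial.

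The next lemma is the main step of the paper.

**Lemma 7 (packing).** $\displaystyle\sum_b w_b\rho_b\le2\Lambda$.

**Proof.** Let $\mu=\sum_ex_e\mu_e$, a measure of total mass $\Lambda$. For each active site $a$ and Borel set $Z$, define
$$\nu_a(Z)=\int_0^{\rho_a}\ \sum_{P\in\mathcal P_a:\ P(t)\in Z}\alpha_P\ dt.$$
The measure $\nu_a$ has mass $w_a\rho_a$, all of it in $B(a,\rho_a)$. By (P1) and (2),
$$\nu_a(Z)\le\sum_{P\in\mathcal P_a}\alpha_P\sum_{e\in P}\mu_e(Z)\le\mu(Z).$$

Process the active sites in order, maintaining a region $U_a\subseteq B(a,\rho_a)$ for each site already processed. To process $b$, remove
$$Z_b=B(b,2\rho_b)$$
from all existing regions, and then set $U_b=B(b,\rho_b)$. The regions are always pairwise disjoint. Thus the potential $\Phi=\sum_a\nu_a(U_a)$ starts at zero and always satisfies
$$\Phi\le\sum_a\mu(U_a)\le\Lambda.$$
It suffices to show that processing $b$ increases $\Phi$ by at least $w_b\rho_b/2$. The new region contributes $w_b\rho_b$, so we must bound the loss from removing $Z_b$.

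*At most one existing region meets $Z_b$.* Suppose that $U_a$ and $U_{a'}$ both do, where $a\prec a'$. By (4),
$$6\rho_b<d(a',b)\le\rho_{a'}+2\rho_b,$$
so $\rho_{a'}>4\rho_b$. Every point of $Z_b$ is therefore within distance $\rho_{a'}+4\rho_b<2\rho_{a'}$ of $a'$. Hence $Z_b\subseteq Z_{a'}$. But $Z_{a'}$ was removed from $U_a$ when $a'$ was processed, a contradiction.

*For every active $a\prec b$, we have $\nu_a(Z_b)\le w_b\rho_b/2$.* If $P\in\mathcal P_a$ and $P(t)\in Z_b$, then $|t-d(a,b)|\le2\rho_b$. So the integrand defining $\nu_a(Z_b)$ vanishes outside an interval of length $4\rho_b$. The integrand is always less than $w_b/8$, since $b$ has no interception at range $6\rho_b$, and hence none at range $2\rho_b$. The integral is at most $4\rho_b\cdot w_b/8$.

Together, these two claims bound the loss by $w_b\rho_b/2$. $\square$

## 5. From flows to days

List the children of a site $a$ as $b_1,\dots,b_m$, in nondecreasing order of $t_b$. A *loop at $a$* is a closed walk
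$$a,b_{i_1},\dots,b_{i_j},a\qquad\text{with }j\geq1\text{ and }i_1<\dots<i_j.$$

**Lemma 8.** For each site $a$, the loops at $a$ can be given nonnegative weights so that the loops containing each child $b$ have total weight exactly $w_b$, and the total weighted length is at most
$$c_a:=24w_a\rho_a+12\sum_{b\text{ child of }a}w_b(\rho_b+\eta).$$
Moreover, $\sum_ac_a\le146F$.

**Proof.** For each child $b$, let $\mathcal E_b$ be the set of paths $P\in\mathcal P_a$ with $d(b,P(t_b))\le6(\rho_b+\eta)$. Its total weight $\beta_b$ is at least $w_b/8$.

For each $P\in\mathcal P_a$, form a random closed walk as follows. Follow $P$ to $P(\rho_a)$ and return straight to $a$. For each child $b$ with $P\in\mathcal E_b$, insert a round trip from $P(t_b)$ to $b$, independently with probability $w_b/(8\beta_b)$. Break ties between equal values of $t_b$ by the listed order.

By (P1), the walk meets the children in the listed order. Shortcut it to the loop through the selected children, discarding it if none was selected. Give each outcome weight $8\alpha_P$ times its probability.

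Child $b$ receives total weight $8\beta_b\cdot w_b/(8\beta_b)=w_b$. Its round trips contribute at most $12w_b(\rho_b+\eta)$ to the weighted length. The outward parts contribute at most $16w_a\rho_a$ by (P2), and the returns contribute $8w_a\rho_a$. This proves the bound $c_a$.

Each site has at most one parent, and $w_b\le1$. By Lemmas 7 and 6,
$$\sum_ac_a\le36\sum_bw_b\rho_b+12n\eta\le73\Lambda\le146F.\qquad\square$$

**Proof of Theorem 4(a).** Let $T=\max_vp_v$.

*An integral circulation.* For each site $a$, build a network with a node $a$ and two nodes $b^-,b^+$ for each child $b$. Its arcs are:

* $a\to b^-$ and $b^+\to a$, each of cost $d(a,b)$;
* $b_i^+\to b_j^-$ for $i<j$, of cost $d(b_i,b_j)$;
* the *service arc* $b^-\to b^+$, of cost $0$.

Deleting $a$ leaves an acyclic network. Consequently, the simple directed cycles correspond exactly to the loops at $a$.

Require the service arc of each child $b$ to carry exactly the integer $T/p_b$. Scaling the weights in Lemma 8 by $T$ gives a feasible circulation of cost at most $Tc_a$. We can therefore compute an integral circulation with the same cost bound. The algorithm need not construct the weights of Lemma 8.

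*Halving.* Every nonnegative integral circulation $z$ is the sum of two nonnegative integral circulations that split each even entry of $z$ equally. To see this, note that $z/2$ satisfies the integer bounds $\lfloor z/2\rfloor$ and $\lceil z/2\rceil$. Some integral circulation $z'$ therefore satisfies them too, and we take $z'$ and $z-z'$.

Assign the circulation of $a$ to the block $\{1,\dots,T\}$. Split it between the two halves of this block, and continue down to blocks of size $p_a$. By induction, a block of size $N\ge p_b$ receives exactly $N/p_b$ units on the service arc of $b$.

Decompose the circulation of each block of size $p_a$ into loops. For each child $b$ we have $p_a\le p_b$. So within each block of size $p_b$, exactly one of these loops contains $b$.

*Assembly.* Start with the trivial tour at $r$ on every day, and process the sites in the order $\prec$. We maintain the invariant that, when $a$ is processed, it is visited on exactly one day of each block of size $p_a$. On that day, insert that block's loops at $a$ into the tour, at the visit to $a$. This establishes the invariant for every child of $a$.

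Repeating these $T$ days gives a dyadic schedule. Its length per period is at most $T\sum_ac_a\le146FT$.

To compute one day's tour, follow in each network only the chain of blocks containing that day. This takes $O(n\log 2T)$ flow computations. Each final circulation carries at most one unit on each service arc, so the assembled tour has $O(n)$ steps. Deterministic subroutines ensure that the answers for different days are consistent. $\square$

## 6. From average length to maximum length

**Lemma 9.** Suppose a dyadic schedule has period $T$, where $T\ge\max_vp_v$ is a power of two, and has average tour length at most $A$, where $A>0$. In time polynomial in its explicit description, it can be converted into a dyadic schedule of period $T$ whose tours all have length at most $5A+10D$.

**Proof.** A *job* is a tour together with a block, called its *window*. Given a collection of jobs, the *load* of a block $J$ is the total length of the jobs whose windows are contained in $J$.

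A *system on a block $I$* is a collection of jobs with windows inside $I$ that has the following covering property: for every site $v$ and every block $J\subseteq I$ of size $p_v$, some job visiting $v$ has its window inside $J$. A system can be translated to any other block of the same size.

**Claim.** For every power of two $N\le T$, there is a system on a block of size $N$ that has at most $2N$ jobs, total length at most $2AN$, and load at most $4A|J|$ on every sub-block $J$.

We use induction on $N$. Let $c(J)$ be the total length of the given schedule on the days of $J$. Choose a block $I\subseteq\{1,\dots,T\}$ of size $N$ with $c(I)\le AN$.

Call a sub-block $H\subseteq I$ *heavy* if $c(H)>2A|H|$, and let $\mathcal H$ be the family of maximal heavy sub-blocks. These are disjoint proper sub-blocks of $I$, with total size at most $N/2$. In particular, there are none when $N=1$. Create two kinds of jobs.

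1. Each day of $I$ contributes its original tour. If the day lies in some $H\in\mathcal H$, the window is the block of size $2|H|$ containing $H$. Otherwise, the window is the day itself.
2. On each $H\in\mathcal H$, place a translated copy of the system already built for size $|H|$.

There are at most $N+2(N/2)=2N$ jobs, of total length at most $AN+2A(N/2)=2AN$. It remains to check the covering property and the load bound for each block $J\subseteq I$.

Suppose $J$ is contained in some $H\in\mathcal H$. No job of the first kind has its window inside $H$. Both properties therefore follow from the induction hypothesis for the copy on $H$.

Otherwise, $J$ is not heavy, and each $H\in\mathcal H$ meeting $J$ is a proper sub-block of $J$. So the jobs of the first kind with windows inside $J$ are exactly those coming from days of $J$. They provide the covering property, and their total length is $c(J)\le2A|J|$. The copies inside $J$ add at most $2A|J|$. This proves the claim.

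*Splitting the jobs.* Take the system for $N=T$. In a job of length $\ell$, group the visits by $\lfloor s/(8D)\rfloor$, where $s$ is the distance travelled before the visit. Close each group into a tour through $r$, and give it the window of the original job.

Each piece has length at most $10D$. There are at most $\ell/(8D)$ cuts, and each adds at most $2D$. Lengths thus grow by a factor of at most $5/4$, so every block $J$ now has load at most $5A|J|$.

*Assigning days.* Process the pieces by nondecreasing window size. Put each on the day of its window that has received the least length so far.

When a piece with window $J$ is processed, all pieces already placed on days of $J$ have windows inside $J$. Their total length is at most $5A|J|$, so the chosen day has length at most $5A$ before the assignment. Hence no day ever exceeds $5A+10D$.

Concatenate the pieces on each day. The covering property shows that the result is a dyadic schedule. $\square$

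**Proof of Theorem 4(b).** Let $T$ be the least power of two with $T\ge n$, so $T<2n$. Temporarily delete the sites with $p_v>T$. By shortcutting, this does not increase $F$.

If only $r$ remains, use trivial tours. Otherwise, write out $T$ days of the schedule from Theorem 4(a), and apply Lemma 9 with $A=146F$.

Finally, assign the deleted sites to distinct days of the period, and add a round trip from $r$ for each. Each deleted site $v$ is then visited every $T$ days, and hence in every block of size $p_v$. Every tour has length at most $730F+12D$. $\square$

This completes the proofs of Theorems 1 and 3.

## 7. Several robots

Now $k$ robots move at speed at most $1$ and may wait. The latency of a site is the supremum of the lengths of the time intervals in which no robot visits it. Let $\mathrm{OPT}_k$ be the infimum cost. We may assume $k<n$.

We partition the sites into at most $k$ clusters and apply Theorem 1 to each. Put
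$$h=\min\big\{3+3\lceil\log_2(k+1)\rceil,\ 1+\lceil\log_3\Delta\rceil\big\},\qquad K=24h+145.$$
For the analysis, fix any $\lambda>\mathrm{OPT}_k$ and put $\tau_v=\lambda/\phi(v)$. Fix a schedule in which every closed time interval of length $\tau_v$ contains a visit to $v$, for every $v$.

**Lemma 10.** There are no sites $z_1,\dots,z_{k+1}$ with $d(z_i,z_j)>K\tau_{z_j}$ for all $i<j$.

**Proof.** Suppose such sites exist, and let $Z$ be their set. We will choose a visit time $t(u)$ for each $u\in Z$ so that $|t(u)-t(v)|<d(u,v)$ for all $u\ne v$. No robot can make two of these $k+1$ visits, which gives a contradiction.

Let $R_i=K\tau_{z_i}/4$ and $B_i=\{u\in Z:d(z_i,u)<R_i\}$. If $i<j$ and $B_i$ meets $B_j$, then $4R_j<d(z_i,z_j)<R_i+R_j$. Thus
$$R_j<R_i/3\qquad\text{whenever }i<j\text{ and }B_i\cap B_j\ne\emptyset.\tag{5}$$

Choose $\gamma_i\in\{0,R_i/2\}$ so that the shell
$$S_i=\{u\in Z:\gamma_i\le d(z_i,u)<\gamma_i+R_i/2\}$$
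has at most $|B_i|/2$ sites. Define its core by
$$C_i=\{u\in Z:\gamma_i+R_i/12\le d(z_i,u)\le\gamma_i+5R_i/12\}.$$

*Each site lies in at most $h$ cores.* Suppose $u$ lies in the cores with indices $i_1<\dots<i_q$. By (5), $q\le1+\log_3\Delta$. Also by (5), every site of $B_{i_{j+3}}$ is within distance $2R_{i_j}/27<R_{i_j}/12$ of $u$, and so lies in $S_{i_j}$. Hence $|B_{i_{j+3}}|\le|B_{i_j}|/2$. All the balls are nonempty, so $q\le3+3\log_2(k+1)$.

Define $\psi_i(u)$ to be $1$ when $d(z_i,u)\le\gamma_i+R_i/6$, to be $0$ when $d(z_i,u)\ge\gamma_i+R_i/3$, and to be affine in $d(z_i,u)$ in between. Then $\psi_i$ is $(6/R_i)$-Lipschitz and vanishes outside $B_i$. Moreover, $\psi_i(z_i)=1$, and $\psi_i(z_j)=0$ for $j<i$.

For distinct $u,v\in Z$ at distance $\delta$, we claim that
$$\sum_iR_i\,|\psi_i(u)-\psi_i(v)|\le(6h+36)\delta.\tag{6}$$
A term with $R_i\ge12\delta$ is at most $6\delta$, and it vanishes unless $u\in C_i$. These terms total at most $6h\delta$. A term with $R_i<12\delta$ is at most $R_i$, and it vanishes unless $B_i$ contains $u$ or $v$. By (5), these terms total at most $2\cdot12\delta\cdot\frac32=36\delta$. This proves (6).

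Now let $t(u)=\sum_i\varepsilon_i\psi_i(u)$. Choose $\varepsilon_i\in[0,\tau_{z_i}]$ successively so that
$$t(z_i)=\varepsilon_i+\sum_{j<i}\varepsilon_j\psi_j(z_i)$$
is a time at which $z_i$ is visited. Since $\varepsilon_i\le4R_i/K$, inequality (6) gives
$$|t(u)-t(v)|\le\frac{24h+144}{K}\,d(u,v)<d(u,v).\qquad\square$$

**Proof of Theorem 2.** For a parameter $\theta\ge0$, scan the sites in a fixed order of nonincreasing weight. Site $v$ joins the cluster of the first existing center $s$ with $d(s,v)\le K\theta/\phi(s)$. If there is no such center, $v$ becomes the center of a new cluster.

For $\theta=\lambda$, the centers, listed in reverse order of creation, satisfy the separation condition of Lemma 10. So there are at most $k$ of them.

The clustering for any $\theta$ equals the clustering for the largest value not exceeding $\theta$ in the set
$$\{\phi(s)d(s,v)/K:s,v\in V\}.$$
The algorithm tries all values in this set and takes the smallest, $\theta_0$, that gives at most $k$ clusters. Then $\theta_0\le\lambda$.

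Consider one of the resulting clusters, with center $s$. Each of its sites $v$ satisfies $d(s,v)\le K\tau_s$ and $\tau_v\ge\tau_s$. We bound its one-robot optimum by simulating the fixed $k$-robot schedule.

Divide time into intervals of length $\tau_s$, and simulate each interval by one round. For each of the $k$ robots in turn, the round goes from $s$ through the cluster sites which that robot visits in the interval, and returns to $s$. A round has length at most $k(2K+1)\tau_s$.

Site $v$ appears in any $\lceil\tau_v/\tau_s\rceil$ consecutive rounds. Its weighted latency is therefore at most
$$\phi(v)\big(\lceil\tau_v/\tau_s\rceil+1\big)\,k(2K+1)\tau_s\le3k(2K+1)\lambda.$$

Assign one robot to each cluster. It stays still if the cluster is a single site, and otherwise follows the walk of Theorem 1. The cost is at most $2944\cdot3k(2K+1)\lambda$. The algorithm does not depend on $\lambda$, so we may let $\lambda$ decrease to $\mathrm{OPT}_k$. Since $K=O(\log(2\min\{k,\Delta\}))$, the theorem follows. $\square$

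## 8. Open questions

The best constant for one robot remains unknown. So does the existence of a ratio independent of $k$ for $k$ robots. Our argument also relies on the visit requirements being constant over time, and it does not give a constant ratio for general inventory routing.

## References

1. P. Afshani, M. de Berg, K. Buchin, J. Gao, M. Löffler, A. Nayyeri, B. Raichel, R. Sarkar, H. Wang and H.-T. Yang. Approximation algorithms for multi-robot patrol-scheduling with min-max latency. *WAFR*, 2020. arXiv:2005.02530.
2. S. Alamdari, E. Fata and S. L. Smith. Persistent monitoring in discrete environments: Minimizing the maximum weighted latency between observations. *International Journal of Robotics Research* 33(1):138–154, 2014. arXiv:1202.5619.
3. I. Althöfer, G. Das, D. Dobkin, D. Joseph and J. Soares. On sparse spanners of weighted graphs. *Discrete & Computational Geometry* 9:81–100, 1993.
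4. T. Bosman, M. van Ee, Y. Jiao, A. Marchetti-Spaccamela, R. Ravi and L. Stougie. Approximation algorithms for replenishment problems with fixed turnover times. *Algorithmica* 84:2597–2621, 2022. arXiv:1712.05218.
5. T. Bosman and N. Olver. Improved approximation algorithms for inventory problems. arXiv:1912.00101, 2019.
6. L.-H. Chen, L.-J. Hung and R. Klasing. Improved approximation algorithms for patrol-scheduling with min-max latency using multiclass minimum spanning forests. 2024. Bounds quoted as reported in [11].
7. G. N. Frederickson, M. S. Hecht and C. E. Kim. Approximation algorithms for some routing problems. *SIAM Journal on Computing* 7(2):178–193, 1978.
8. L. Gąsieniec, T. Jurdziński, R. Klasing, C. Levcopoulos, A. Lingas, J. Min and T. Radzik. Perpetual maintenance of machines with different urgency requirements. arXiv:2202.01567, 2022.
9. D. Kempe and M. Klein. A class of weighted TSPs with applications. arXiv:1808.00621, 2018.
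10. S. Khuller, B. Raghavachari and N. Young. Balancing minimum spanning trees and shortest-path trees. *Algorithmica* 14:305–321, 1995.
11. W. Wang, Z. Wang, J. He, X. Guan and X. Duan. Minimizing worst-case weighted latency for multi-robot persistent monitoring: Theory and RL-based solutions. arXiv:2605.09633, 2026.
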